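# List decoding derivative codes without differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

An order-$m$ derivative code (or univariate multiplicity code) records a polynomial of degree $<k$ through its value and its first $m-1$ derivatives at $n$ points. Guruswami and Wang proved the following for fields of large characteristic and every $1\le s\le m$: the messages within $\frac{s}{s+1}\big(n-\frac{k}{m-s+1}\big)$ errors of a received word lie in an affine space of dimension at most $s-1$, which can be found in polynomial time. Consequently these codes attain the optimal trade-off between rate and list decoding radius.

We give a simpler, self-contained proof with the same parameters. It uses no multivariate interpolation and solves no differential equation. The affine space is defined directly from the received word, and the analysis consists of one dimension count and two divisions with remainder.

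## 1 Introduction

Suppose a codeword of length $n$ is sent over a channel on which an adversary may alter any $pn$ symbols. A list decoder must return a short list of messages that is guaranteed to include the one that was sent. For a code of rate $R$ this requires $p$ to be at most about $1-R$. The goal is to approach this limit with explicit codes and efficient algorithms.

### 1.1 Background

Guruswami and Rudra [10] first reached the limit, using folded Reed-Solomon codes, and Guruswami [8] later analyzed a purely linear-algebraic decoder for those codes. Guruswami and Wang [11] and, independently, Kopparty [12] showed that derivative codes reach it too. Reed-Solomon codes over prime fields have recently been shown to do so as well [4].

The main theorem of [11] places all close messages in an efficiently computable affine space of small dimension. It is the starting point for decoders with constant list size [13] and nearly linear running time [7]. Every proof of it that we know has three steps:

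1. Find a nonzero polynomial $Q(X,Y_1,\dots,Y_s)$, linear in the $Y_j$ and of suitably chosen degree, that meets interpolation conditions derived from the received word.
2. Count roots with multiplicity to show that each close message $f$ satisfies $Q(X,f,f',\dots,f^{(s-1)})=0$.
3. Solve this differential equation and bound the dimension of its solution space.

This plan underlies the operator formulation of Bhandari, Harsha, Kumar and Sudan [1], the lattice formulation of Goyal, Harsha, Kumar and Shankar [7], and the recent exposition of Kumar and Ron-Zewi [14, Section 4.1]. Wronskian arguments [9, 5] bound the list without interpolation, but they do not compute it.

### 1.2 This work

In Theorem 4 and Corollary 5 we reprove the main result of [11] without $Q$. There are then no interpolation conditions to design, no degree to choose for $Q$, no identity to establish by root counting, and no differential equation to solve. The proof also needs no change of origin and no induction on $s$, and it quotes no result from coding theory.

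**Related ideas.** The error locator polynomial goes back to Peterson [16], and spaces of products with the received word appear in Pellikaan's error-correcting pairs [15]. The factor $\frac{s}{s+1}$ arises, as in the decoder of Bleichenbacher, Kiayias and Yung for interleaved codes [2], because $s$ words share one locator; see also Coppersmith and Sudan [6]. Writing the received word as a polynomial is classical, and is used for these codes in [7]. Using degree-preserving operators whose leading coefficients form a Vandermonde matrix is an idea from [1].

The closest algorithm we know is that of Brakensiek, Chen, Dhar and Zhang [3], who adapt [2] to multiplicity codes and also avoid the differential equation. Theirs is a unique decoder, and beyond half the distance it needs some of the errors to be random. Our contribution is the subspace $W$ below and the argument that it handles worst-case errors. The argument is dual, in the sense of linear algebra, to the one in [11]. Section 4.1 explains this connection, which the proof does not use.

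Here is the argument in outline. To a polynomial $h$ we attach a vector $\vec h$ of $s$ polynomials built from its derivatives. We represent the received word by a polynomial $g$ and write down a space $W$ of such vectors, which a dimension count shows is a proper subspace. The decoder outputs all $f$ for which $W$ contains every multiple of $\vec g-\vec f$. Division by the error locator shows that each close message passes this test. If $s+1$ affinely independent messages passed, division by their differences would show that $W$ is the whole space.

## 2 Derivative codes

We write $h^{(j)}$ for the $j$th formal derivative of $h\in\mathbb F_q[X]$, and we take $\deg 0=-\infty$.

**Definition 1** ([11]). Let $1\le m\le k<nm\le q$ and $\operatorname{char}(\mathbb F_q)>k$, and fix distinct $a_1,\dots,a_n\in\mathbb F_q$. The *messages* of the code $\mathrm{Der}^{(m)}_q[n,k]$ are the polynomials $f\in\mathbb F_q[X]$ of degree $<k$. The encoding of $f$ is the $m\times n$ matrix whose $i$th column is
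$$\big(f(a_i),f'(a_i),\dots,f^{(m-1)}(a_i)\big).$$

Each column counts as one symbol, so the rate is $k/(nm)$.

*Remark* 1. The formula defines an encoding for polynomials of any degree. As $m<\operatorname{char}(\mathbb F_q)$, Taylor's formula shows that two polynomials have the same $i$th column exactly when they are congruent modulo $(X-a_i)^m$. By the Chinese remainder theorem, every $m\times n$ matrix is therefore the encoding of a unique polynomial of degree $<nm$, and this polynomial can be computed in polynomial time.

## 3 List decoding derivative codes

Let $\mathbf y$ be the received word, and let $g$ be the polynomial of degree $<nm$ whose encoding is $\mathbf y$. Fix $1\le s\le m$ and put
$$r=m-s+1,\qquad e=\Big\lfloor \frac{s}{s+1}\Big(n-\frac kr\Big)\Big\rfloor,\qquad G=\prod_{i=1}^n (X-a_i)^r .$$
Call a message *close* if its encoding differs from $\mathbf y$ in at most $e$ columns. If $e<0$ there are no close messages, so we assume $e\ge0$. The bound on $e$ rearranges to
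$$re+s(re+k)\le srn. \tag{1}$$

### 3.1 The error space

Let $V=\mathbb F_q[X]^s$. The degree of a vector in $V$ is the largest degree of its entries. Let $\theta$ be the linear operator $h\mapsto Xh'$, and set
$$\vec h=(h,\theta h,\dots,\theta^{s-1}h)\in V .$$
The operator $\theta$ sends $X^\ell$ to $\ell X^\ell$, and by the product rule it lowers the multiplicity of any root by at most one. This gives the only two properties of $\vec h$ that we need, besides linearity in $h$.

**Observation.**

(a) *If $h$ is monic of degree $\ell$, then $\vec h=(1,\ell,\dots,\ell^{s-1})X^\ell+{}$terms of lower degree.*

(b) *If $(X-a)^m$ divides $h$, then $(X-a)^r$ divides every entry of $\vec h$.*

Define the following $\mathbb F_q$-subspace of $V$, where $b\in\mathbb F_q[X]$ and $\mathbf u,\mathbf v\in V$:
$$W=\big\{\,b\,\vec g+\mathbf u+G\,\mathbf v\ :\ \deg b<re,\ \ \deg\mathbf u<re+k-1\,\big\}. \tag{2}$$

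**Lemma 1.** $W\ne V$.

*Proof.* Modulo $G$, the space $V$ has dimension $srn$, while $W$ has dimension at most $re+s(re+k-1)$. The latter is smaller, by (1). □

Although $W$ depends only on the received word, it contains all multiples of the error vector of each close message.

**Lemma 2.** *If $f$ is close, then $B\,(\vec g-\vec f)\in W$ for every $B\in\mathbb F_q[X]$.*

*Proof.* Let $\Lambda$ be the product of $(X-a_i)^r$ over the columns $i$ in which the encoding of $f$ differs from $\mathbf y$, so that $\deg\Lambda\le re$. For every other $i$, the polynomial $(X-a_i)^m$ divides $g-f$. By Observation (b), $G$ therefore divides $\Lambda(\vec g-\vec f)$.

Let $b$ be the remainder of $B$ on division by $\Lambda$. Then
$$B\,(\vec g-\vec f)\equiv b\,\vec g-b\,\vec f \pmod G .$$
Since $\deg b<re$ and $\deg(b\vec f)<re+k-1$, this vector has the form (2). □

### 3.2 Recovering the candidate messages

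The decoder outputs the set of messages that satisfy the conclusion of Lemma 2:
$$S=\big\{\,f:\ \deg f<k,\ \text{ and }B\,(\vec g-\vec f)\in W\text{ for all }B\in\mathbb F_q[X]\,\big\}. \tag{3}$$

Since $W$ contains all multiples of $G$, we may work modulo $G$, and it suffices to test $B=X^j$ for $0\le j<rn$. Modulo $G$, the space $W$ is an explicitly spanned subspace of $\mathbb F_q^{srn}$, and $X^j(\vec g-\vec f)$ is an affine function of the coefficients of $f$. So $S$ is either empty or an affine space, and Gaussian elimination finds it in $\mathrm{poly}(nm)$ field operations.

**Lemma 3.** *If $S$ is nonempty, its dimension is at most $s-1$.*

*Proof.* Suppose not. The differences of elements of $S$ then form a vector space of dimension at least $s$. An echelon basis of this space provides monic polynomials $h_1,\dots,h_s$ of distinct degrees $\ell_1,\dots,\ell_s<k$. Subtracting two instances of (3) shows that $W$ contains every polynomial multiple of each $\vec h_i$.

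The $\ell_i$ remain distinct in $\mathbb F_q$, because $\operatorname{char}(\mathbb F_q)>k$. By Observation (a), the leading coefficients of $\vec h_1,\dots,\vec h_s$ are thus the rows of an invertible Vandermonde matrix, and they span $\mathbb F_q^s$.

Now perform long division. The leading term of any vector of degree $d\ge k-1$ can be cancelled by subtracting a linear combination of the vectors $X^{d-\ell_i}\vec h_i\in W$. Repeating this leaves a remainder of degree $<k-1$, which lies in $W$ by (2). Hence $W=V$, contradicting Lemma 1. □

By Lemma 2 the set $S$ contains every close message, and Lemma 3 bounds its dimension. If $S$ is empty, or if $e<0$, no message is close and the decoder returns $\{0\}$. This proves Theorem 6 of [11].

**Theorem 4** (Main). *Let $1\le s\le m$ and $\operatorname{char}(\mathbb F_q)>k$. Given any received word $\mathbf y$ for $\mathrm{Der}^{(m)}_q[n,k]$, a deterministic polynomial-time algorithm finds an affine subspace of $\mathbb F_q[X]$ of dimension at most $s-1$ that contains every polynomial of degree $<k$ whose encoding differs from $\mathbf y$ in at most*
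$$\frac{s}{s+1}\Big(n-\frac{k}{m-s+1}\Big)$$
*columns.*

**Corollary 5.** *For every $R\in(0,1)$, every $\varepsilon>0$ and all large $n$, there is a derivative code of length $n$ and rate at least $R$ that can be list decoded from a $1-R-\varepsilon$ fraction of errors with list size $q^{O(1/\varepsilon)}$.*

*Proof.* Take $s=\lceil 2/\varepsilon\rceil$, $m=s^2+s-1$ and $k=\lceil Rnm\rceil$, and let $q$ be a prime between $nm$ and $2nm$. For large $n$ these parameters satisfy Definition 1. We have $r=s^2$ and
$$\frac{k}{nr}\le R+\frac{R(s-1)+1/n}{s^2}\le R+\frac1s .$$
The fraction of errors allowed by Theorem 4 is therefore at least $\frac{s}{s+1}\big(1-R-\frac1s\big)\ge 1-R-\frac2s\ge1-R-\varepsilon$. The list is found by checking the at most $q^{s-1}$ elements of the affine space. □

## 4 Some remarks

Nothing in this section is needed for Theorem 4.

### 4.1 The relation to interpolation

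Links between locator-based and interpolation-based decoders are known for Reed-Solomon codes [17]. In our setting the link can be described exactly.

Let $N=rn$, and let $\tau(P)$ be the coefficient of $X^{N-1}$ in $P\bmod G$. If $P\neq0$ has degree $<N$, then the least $j\ge0$ with $\tau(X^jP)\ne0$ is $N-1-\deg P$. Three facts follow.

- The linear functionals on $V$ that vanish on multiples of $G$ are the maps $\mathbf v\mapsto\tau\big(\sum_{j=1}^s A_jv_j\big)$ with $\deg A_j<N$.
- Such a functional vanishes on $W$ exactly when each $A_j$ has degree at most $N-re-k$ and the remainder $P=\big(\sum_jA_j\theta^{j-1}g\big)\bmod G$ has degree $<N-re$.
- In that case, for a message $f$, it vanishes on all multiples of $\vec g-\vec f$ exactly when $\sum_jA_j\theta^{j-1}f=P$.

These are differential equations of the kind interpolated in [11], written with $\theta$ in place of $d/dX$. So $S$ is the common solution set of all of them. Lemma 1 corresponds to the count showing that one exists, and Lemma 3 to the triangular structure of its linear system. Working with $W$ itself removes the need to construct such an equation, or to prove that the close messages satisfy it.

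### 4.2 Two variations

**Folded Reed-Solomon codes.** Let $\gamma\in\mathbb F_q^*$ have order at least $k$. Let the $i$th column list $f(\gamma^ja_i)$ for $0\le j<m$, where these $nm$ points are distinct. Take $\theta h=h(\gamma X)$, and for $t\in\{r,m\}$ replace $(X-a_i)^t$ by $\prod_{j<t}(X-\gamma^ja_i)$. Observation (b) still holds, and Observation (a) holds with $(1,\gamma^\ell,\dots,\gamma^{(s-1)\ell})$ as the leading coefficient. The powers $\gamma^\ell$ with $0\le\ell<k$ are distinct, so Section 3 applies in any characteristic. This recovers the corresponding theorem of [8].

**High rates.** Observation (b) discards some information, since $\theta^jh$ is in fact divisible by $(X-a)^{m-j}$. To use this, replace $G\mathbf v$ in (2) by an arbitrary vector whose entry in position $j$, for $0\le j<s$, is divisible by $\prod_i(X-a_i)^{m-j}$. Replace $r$ by $m$ in the degree bounds of (2) and in $\Lambda$, and test $B=X^j$ for $j<mn$.

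The proofs of Lemmas 2 and 3 carry over. The count in Lemma 1 becomes $me+s(me+k-1)<sn\big(m-\frac{s-1}{2}\big)$. Theorem 4 therefore also holds with the radius
$$\frac{s}{s+1}\,n\Big(1-R-\frac{s-1}{2m}\Big),\qquad R=\frac{k}{nm}.$$
This is the larger of the two radii when $s\ge2$ and $R\ge1/2$.
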